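\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dee}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\LO}{\mathcal L}
\newcommand{\BC}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\title{A Critical Radius for Uniqueness of the Trivial Solution in Parabolic Equations with Non-Monotone Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017 Laister, Robinson and Sier\.z\k{e}ga proved that, for a non-decreasing nonlinearity $f$, the zero solution of a semilinear parabolic equation is unique exactly when that of the ODE $\dot u=f(u)$ is unique. They raised the question of non-monotone $f$. Here we assume only that $f$ is continuous with $f(0)=0$, and show that the size of the domain then enters the answer. For the heat equation with Dirichlet or Robin conditions, non-uniqueness passes from the ODE to the PDE if the inradius of the domain exceeds an explicit length $\ell_f^*\in[0,\infty]$, and does not if the inradius is smaller. Every value of $\ell_f^*$ occurs, and at the threshold both outcomes occur. The result extends to variable diffusion, drift and weight. We also show that the non-uniqueness theorem of 2017 holds in its full generality when monotonicity is replaced by the weaker condition $f(u)/u\to\infty$ as $u\to0^+$, and that this condition is necessary.
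\end{abstract}

\section{Introduction}

This paper asks when zero is the only bounded, non-negative solution of
\[
(\mathrm P)\qquad\left\{
\begin{array}{rcll}
u_t&=&\LO u+q(x)f(u)&\text{in } Q_T:=\Om\times(0,T),\\
\BC u&=&0&\text{on }\p\Om\times(0,T],\\
u(x,0)&=&0&\text{in }\Omb.
\end{array}\right.
\]
Here $\Om\subset\R^d$, $d\ge1$, is a bounded domain of class $C^{2+\alpha}$, the weight $q$ is non-negative, and $f$ is continuous with $f(0)=0$. The operators are
\[
\LO u=\LO_0u+c(x)u,\qquad
\LO_0u=\sum_{i,j=1}^d a_{ij}(x)u_{x_ix_j}+\sum_{j=1}^d b_j(x)u_{x_j},
\]
with $a=(a_{ij})$ symmetric and uniformly positive definite, and
\[
\BC u=\beta(x)\frac{\p u}{\p\nu}+(1-\beta(x))u,\qquad 0\le\beta\le1,
\]
where $\nu=a\mathbf n$ and $\mathbf n$ is the outer unit normal. The condition $\beta<1$ on $\p\Om$, which appears in some of our results, covers Dirichlet and Robin conditions and mixtures of the two.

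For the associated ODE
\begin{equation}\label{ODE}
\dot u=f(u),\qquad u(0)=0,
\end{equation}
the answer is classical \cite{Bin,Osg}. Writing $f_+=\max\{f,0\}$ and $1/0=\infty$, zero is its only non-negative solution precisely when
\begin{equation}\label{osgood}
\int_0^M\frac{\dee u}{f_+(u)}=\infty\qquad\text{for every }M>0.
\end{equation}
Fujita and Watanabe \cite{FW} constructed a non-trivial solution of (P) when \eqref{osgood} fails and $f$ is non-decreasing and concave. Laister, Robinson and Sier\.z\k{e}ga \cite[Theorem 2.5]{LRS} removed concavity. Their proof uses the order-preserving character of the Duhamel formula, and their concluding remarks ask about continuous, non-monotone $f$.

We show that for such $f$ a second quantity is needed. If \eqref{osgood} fails, put
\begin{equation}\label{ellstar}
\ell_f^*=\limsup_{M\to0^+}\int_0^M\frac{\dee u}{\sqrt{2(F(M)-F(u))}},\qquad F(u)=\int_0^uf(s)\,\dee s.
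\end{equation}
Let $c\equiv0$, $q>0$ in $\Om$ and $\beta<1$, and let $R$ be the inradius of $\Om$ in the metric $qa^{-1}$. Our main result is that \emph{the trivial solution of {\rm(P)} is unique if $R<\ell_f^*$ and is not unique if $R>\ell_f^*$}; see Corollary~\ref{cor:radius}. The threshold does not depend on the dimension, the drift or $\beta$. It takes every value in $[0,\infty]$, and either outcome is possible when $R=\ell^*_f$; see Theorem~\ref{thm:examples}. In particular, the equivalence of ODE and PDE uniqueness is false for general positive $f$.

For arbitrary $c$, $q$ and $\beta$ we prove a non-uniqueness result which contains that of \cite{LRS}, with monotonicity replaced by a lower bound on $\liminf_{u\to0^+}f(u)/u$; see Theorem~\ref{thm:non}. It follows that (P) has a non-trivial solution for all admissible data if and only if \eqref{osgood} fails and $f(u)/u\to\infty$; see Corollary~\ref{cor:all}.

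Other work on solutions leaving zero has mostly concerned power laws or nonlinearities that are concave near zero, e.g.\ \cite{AE,CDE} and, recently, \cite{LM}. Abstract uniqueness criteria based on a non-decreasing modulus of continuity are given in \cite{DD}. The closest results we know for oscillating $f$ concern blow-up. Fila, Ninomiya and V\'azquez \cite{FNV} found an $f$ for which all positive solutions of the ODE blow up while all solutions of the Dirichlet problem stay bounded. Our examples adapt the idea behind theirs to a neighbourhood of $u=0$. Bud\'a\v c and Fila \cite{BF} showed that, in one dimension, blow-up for the ODE forces either an unbounded solution or an unbounded sequence of equilibria. The integral in \eqref{ellstar} is the familiar time map of $u''+f(u)=0$ (see \cite{Sch}). We are not aware of an earlier criterion for (P) in terms of it.

The harder half of the result is non-uniqueness. It is not enough to exclude small equilibria: the solution must pass infinitely many levels at which $f$ is very small, and do so in finite total time. We modify the one-dimensional equilibria using the concave envelope of $F$, and let them grow at a rate given by a maximal function. The $L^2$ maximal inequality then bounds the total time by a multiple of the Osgood integral.

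\section{Existence of Non-Trivial Bounded Solutions}

The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $a_{ij}\in C^{2+\alpha}(\Omb)$, $b_j\in C^{1+\alpha}(\Omb)$, $c\in C^\alpha(\Omb)$, and $a$ is symmetric and positive definite on $\Omb$.
\item[(H2)] $\beta\in C^{2+\alpha}(\p\Om)$ and $0\le\beta\le1$.
\item[(H3)] $q\in C(\Omb)$ is non-negative and not identically zero.
\item[(H4)] $f:[0,\infty)\to\R$ is continuous and $f(0)=0$.
\end{itemize}
The first three are those of \cite{LRS}. In (H4) we have dropped both monotonicity and positivity.

Let $S(t)$ be the solution operator of $u_t=\LO u$, $\BC u=0$. We use the same linear theory as \cite{FW,LRS}, for which see \cite{Fri,Ito}. The semigroup $S(t)$ has a kernel which is positive in $\Om\times\Om$, and its norm on $L^\infty(\Om)$ is at most $\e^{\|c\|_\infty t}$. If $h(x,u)$ is H\"older continuous, then a bounded solution of
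\begin{equation}\label{duhamel}
u(t)=\int_0^tS(t-s)h(\cdot,u(s))\,\dee s
\end{equation}
is a classical solution of $u_t=\LO u+h(x,u)$, $\BC u=0$, $u(0)=0$. By Fubini's theorem, \eqref{duhamel} implies, for any $\sigma\ge0$,
\begin{equation}\label{shift}
u(t)=\int_0^t\e^{-\sigma(t-s)}S(t-s)[h(\cdot,u(s))+\sigma u(s)]\,\dee s.
\end{equation}

\begin{definition}
A \emph{bounded generalised solution} of {\rm(P)} on $[0,T]$ is a non-negative $u\in L^\infty(Q_T)$ satisfying \eqref{duhamel} with $h(x,u)=q(x)f(u)$. The trivial solution is \emph{unique} if for no $T>0$ is there another such solution.
\end{definition}

We begin with the usual approximation of the maximal solution from above. Fix $N\ge1$ and from now on let $h(x,u)=q(x)f(\min\{u_+,N\})$.

\begin{lemma}\label{lem:approx}
There are functions $u_n$, positive in $\Om\times(0,\infty)$, which satisfy $u_n(0)=0$, $\BC u_n=0$ and
\begin{equation}\label{un}
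h(x,u_n)+\frac1{n+1}\le(\p_t-\LO)u_n\le h(x,u_n)+\frac1n
\end{equation}
classically, and which decrease pointwise to a solution $U\ge0$ of \eqref{duhamel}. Every bounded generalised solution $u\le N$ of {\rm(P)} satisfies $u\le U$.
\end{lemma}

\begin{proof}
As $h$ is bounded and uniformly continuous, there are Lipschitz functions $h_n$ with $h+\frac1{n+1}\le h_n\le h+\frac1n$. Let $u_n$ be the global solution of \eqref{duhamel} with nonlinearity $h_n$, and let $\sigma$ be a Lipschitz constant for $h_n$. If $u$ solves \eqref{duhamel} with a bounded nonlinearity not exceeding $h_n$, then \eqref{shift} gives
\[
u(t)-u_n(t)\le2\sigma\int_0^tS(t-s)(u(s)-u_n(s))_+\,\dee s,
\]
and $u\le u_n$ by Gronwall's inequality. This applies to $u=0$, to $u=u_{n+1}$ and to every bounded generalised solution $u\le N$. Since $h_n(x,u_n)+\sigma u_n\ge h_n(x,0)>0$, positivity follows from \eqref{shift}. Dominated convergence shows that the limit solves \eqref{duhamel}.
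\end{proof}

Next we describe the geometry. For $x,y\in\Omb$ let $\dist_q(x,y)$ be the infimum of
\[
\int_0^1\big(q(\gamma)\,a(\gamma)^{-1}\dot\gamma\cdot\dot\gamma\big)^{1/2}\dee s
\]
over Lipschitz curves $\gamma$ in $\Omb$ joining $x$ to $y$. With $\Om_+=\{x\in\Om:q(x)>0\}$, set
\[
R_-=\sup_{x\in\Om_+}\dist_q(x,\p\Om_+),\qquad R_+=\sup_{x\in\Om}\dist_q(x,\p\Om).
\]
Then $0<R_-\le R_+<\infty$. If $q>0$ in $\Om$ the two radii coincide and we denote them by $R$. For $\LO=\Delta$ and $q\equiv1$ this is the Euclidean inradius.

Since $q$ is merely continuous, we work with approximations to $qa^{-1}$. By a \emph{metric} we mean a smooth Riemannian metric $g$ on $\R^d$ which is Euclidean outside a compact set. Any continuous, positive definite matrix field on a compact set is a uniform limit of metrics. Let $\alpha_-(x)$ and $\alpha_+(x)$ be the least and greatest values of $a(x)y\cdot y$ over covectors $y$ of unit $g$-length at $x$, and put $\alpha_0=\min_{\Omb}\alpha_->0$. Thus $g\le qa^{-1}$ is equivalent to $\alpha_+\le q$, and $g\ge qa^{-1}$ to $\alpha_-\ge q$. We handle the singularities of distance functions by Calabi's device \cite{Cal}.

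\begin{lemma}\label{lem:calabi}
Given a metric $g$ and $\delta>0$, there is $\Gamma>0$ with the following property. If $E\subset\R^d$ is closed and non-empty, $x_*\in\Om$ and $\dist_g(x_*,E)\ge\delta$, then near $x_*$ there is a smooth function $\varphi\ge\dist_g(\cdot,E)$ with
\[
\varphi(x_*)=\dist_g(x_*,E),\qquad|\dee\varphi(x_*)|_g=1,\qquad|\LO_0\varphi(x_*)|\le\Gamma.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is less than the injectivity radius. On a shortest geodesic from $x_*$ to $E$ take the point $y$ at distance $\delta$ from $x_*$, and let $\varphi=\dist_g(\cdot,y)+\dist_g(y,E)$. The possible pairs $(x_*,y)$ lie in a compact set near which $\dist_g$ is smooth, and this gives $\Gamma$.
\end{proof}

For a continuous function $\psi\ge0$ write
\[
F_\psi(M)=\int_0^M\psi(u)\,\dee u,\quad
G_\psi(M)=\int_0^M\frac{\dee u}{\psi(u)},\quad
\ell_\psi(M)=\int_0^M\frac{\dee u}{\sqrt{2(F_\psi(M)-F_\psi(u))}}.
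\]
Both $G_\psi$ and $\ell_\psi$ decrease when $\psi$ increases. When $G_\psi(M)<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(M-u)^2\le G_\psi(M)\,(F_\psi(M)-F_\psi(u)),\qquad0\le u\le M.
\end{equation}
If \eqref{osgood} fails then $f\ge0$ near zero, by continuity, and $\ell_f^*=\limsup_{M\to0^+}\ell_f(M)$.

We now construct the profiles from which the subsolution is made. Let $\psi$ be continuous and \emph{strictly positive} on $[0,M_2]$, drop the subscript $\psi$, and fix $\eps\in(0,1/2]$. For $0<M\le M_2$ define
\[
m(M)=\inf_{0\le v<M}\frac{F(M)-F(v)}{M-v}=\min_{0\le\vartheta\le1}\int_0^1\psi(M-s\vartheta M)\,\dee s.
\]
The function $m$ is continuous and $0<m\le\psi$. Let $H_M$ be the least concave majorant of $F$ on $[0,M]$. It lies between $F(u)$ and $\min\{\|\psi\|_\infty u,F(M)\}$, so it is continuous, non-decreasing and equal to $F$ at $0$ and $M$. It is affine on each component of $\{H_M>F\}$ and differentiable at the interior points where it touches $F$. Being concave, it therefore belongs to $C^1(0,M)$. Put
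\[
p_M(u)=\sqrt2\,\big[F(M)-F(u)-\eps(F(M)-H_M(u))\big]^{1/2}.
\]
With $z(u)=F(M)-F(u)$ we have
\begin{equation}\label{pz}
z\le2(1-\eps)z\le p_M^2\le2z\qquad\text{on }[0,M].
\end{equation}
Hence $X_M:=\int_0^M\dee u/p_M(u)\le\ell(M)/\sqrt{1-\eps}<\infty$. Define $W_M:[0,\infty)\to[0,M]$ by
\[
\int_0^{W_M(\xi)}\frac{\dee u}{p_M(u)}=\min\{\xi,X_M\}.
\]
Then $W_M$ is non-decreasing and $C^1$, with $W_M'=p_M(W_M)$, $W_M(0)=0$ and $W_M=M$ on $[X_M,\infty)$. It is $C^2$ on $(0,X_M)$, where
\begin{equation}\label{Weq}
W_M''+\psi(W_M)=\eps H_M'(W_M).
\end{equation}
Note for later use that $W_M$ is non-increasing in $\eps$.

\begin{lemma}\label{lem:profile}
With the notation above:
\begin{itemize}
\item[\rm(i)] $H_M'\ge m(M)$ and $p_M\le\sqrt{2G(M)}\,H_M'$ on $(0,M)$;
\item[\rm(ii)] if $0<M<M'\le M_2$, then
\[
0\le W_{M'}-W_M\le18\,\frac{F(M')-F(M)}{\min\{m(M),m(M')\}}\qquad\text{on }[0,\infty);
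\]
\item[\rm(iii)] $\displaystyle\int_0^{M_2}\frac{\psi(M)}{m(M)^2}\,\dee M\le4G(M_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $u\in(0,M)$, let $v$ be the largest point of $[0,u]$ at which $H_M=F$. The tangent to $H_M$ at $u$ passes through $(v,F(v))$ and does not pass below $(M,F(M))$. Thus $H_M'(u)\ge z(v)/(M-v)$. The right-hand side is at least $m(M)$. By \eqref{CS} it is also at least $\sqrt{z(v)/G(M)}\ge\sqrt{z(u)/G(M)}$, and \eqref{pz} completes the proof.

(ii) Write $\zeta=F(M')-F(M)$, $p=p_M$ and $\tilde p=p_{M'}$. The function $H_M(\min\{u,M\})+\zeta$ is a concave majorant of $F$ on $[0,M']$, so $H_M\le H_{M'}\le H_M+\zeta$ on $[0,M]$. Using also \eqref{pz}, we obtain
\[
0\le\tilde p^2-p^2\le2\zeta\ \text{ on }[0,M],\qquad z+\zeta\le\tilde p^2\le2(z+\zeta)\ \text{ on }[0,M'].
\]
Fix $\xi$ and let $u=W_M(\xi)$, $u'=W_{M'}(\xi)$. Since $\tilde p\ge p$ we have $u'\ge u$. If $u=M$, then $u'-u\le M'-M\le\zeta/m(M')$. If $u<M$, then $\int_0^{u'}\dee s/\tilde p\le\xi=\int_0^u\dee s/p$, and so
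\[
\frac{u'-u}{\sqrt{2(z(u)+\zeta)}}\le\int_u^{u'}\frac{\dee s}{\tilde p}
\le\int_0^u\frac{\tilde p^2-p^2}{p\tilde p\,(p+\tilde p)}\,\dee s
\le\int_0^u\frac{2\zeta\,\dee s}{\sqrt{z(s)}\,(z(s)+\zeta)}.
\]
Substitute $y=m(M)(u-s)$. Since $z(s)\ge\max\{y,z(u)\}$, the last integral is at most
\[
\frac{4\zeta}{m(M)}\int_0^\infty\frac{\dee y}{\sqrt y\,(y+z(u)+\zeta)}=\frac{4\pi\zeta}{m(M)\sqrt{z(u)+\zeta}}.
\]
The claim follows because $4\sqrt2\,\pi<18$.

(iii) The maximal theorem of Hardy and Littlewood \cite{HL} states that, for $0\le\phi\in L^2(0,Y)$, the function
\[
\phi^*(y)=\sup_{0\le y'<y}\frac1{y-y'}\int_{y'}^y\phi(s)\,\dee s
\]
satisfies $\|\phi^*\|_{L^2(0,Y)}\le2\|\phi\|_{L^2(0,Y)}$. Take $Y=F(M_2)$ and $\phi=(F^{-1})'$. Then $\phi(F(M))=1/\psi(M)$ and $\phi^*(F(M))=1/m(M)$, and the substitution $y=F(M)$ gives (iii).
\end{proof}

The next lemma is the key step. It says that, in a ball of radius larger than the time map, the PDE climbs at least as fast as the ODE, up to a factor independent of the nonlinearity.

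\begin{lemma}\label{lem:climb}
Let $g$ be a metric, let $D=\{x:\dist_g(x,x_0)\le r\}\subset\Om$, and let $\delta\in(0,r)$ and $\eps\in(0,1/2]$. There are $\tau,\kappa>0$, depending only on $g$, $\delta$, $\eps$ and $\LO_0$, for which the following holds. Suppose that $\psi$ is continuous and positive on $[0,M_2]$, that $0<M_1<M_2$, and that
\[
G_\psi(M_2)\le\min\{\tau,\kappa(t_2-t_1)\},\qquad
\ell_\psi\le\sqrt{1-\eps}\,(r-\delta)\ \text{ on }[M_1,M_2].
\]
Let $u\in C^{2,1}(\Om\times[t_1,t_2])$ be positive and satisfy
\begin{equation}\label{super}
u_t-\LO_0u\ge\alpha_+(x)\psi(u)
\end{equation}
at those points of $D\times[t_1,t_2]$ where $u\le M_2$. Put $V_M(x)=W_M(r-\dist_g(x,x_0))$. If $u(t_1)>V_{M_1}$ on $D$, then $u(t_2)>V_{M_2}$ on $D$. In particular $u(x_0,t_2)>M_2$.
\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:calabi} and define $\tau$ and $\kappa$ by $\Gamma\sqrt{2\tau}=\alpha_0\eps/2$ and $\kappa=\alpha_0\eps/288$. Define $M(t)$ by
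\[
\int_{M_1}^{M(t)}\frac{\psi(s)}{m(s)^2}\,\dee s=\theta(t-t_1),
\]
with $\theta>0$ chosen so that $M(t_2)=M_2$. Then $\frac{\dee}{\dee t}F(M(t))=\theta m(M(t))^2$, and $\theta\le4\kappa$ by Lemma~\ref{lem:profile}(iii). Moreover $X_{M(t)}\le r-\delta$, so that $V_{M(t)}(x_0)=M(t)$.

By Lemma~\ref{lem:profile}(ii), $v(x,t)=V_{M(t)}(x)$ is continuous. Suppose that $u>v$ fails somewhere in $D\times[t_1,t_2]$. Let $t_*>t_1$ be the first time at which it does, with $u(x_*,t_*)=v(x_*,t_*)$. Write $M=M(t_*)$ and $\xi=r-\dist_g(x_*,x_0)$. Since $u>0$ we have $\xi>0$, so $x_*$ is interior to $D$. Comparing backward difference quotients of $u$ and $v$, and using Lemma~\ref{lem:profile}(ii), we find
\begin{equation}\label{slow}
u_t(x_*,t_*)\le18\,\theta\,m(M)\le\tfrac14\alpha_0\eps\,m(M).
\end{equation}
If $\xi\le X_M$ then $\dist_g(x_*,x_0)\ge\delta$. In that case Lemma~\ref{lem:calabi} with $E=\{x_0\}$ supplies $\varphi$ such that $u(\cdot,t_*)\ge W_M(r-\varphi)$ near $x_*$, with equality at $x_*$.

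Suppose first that $\xi<X_M$, and let $\alpha_*=a\nabla\varphi\cdot\nabla\varphi(x_*)\in[\alpha_0,\alpha_+(x_*)]$. By \eqref{Weq} and Lemma~\ref{lem:profile}(i), at $(x_*,t_*)$,
\begin{align*}
\LO_0u&\ge\alpha_*W_M''(\xi)-\Gamma W_M'(\xi)\\
&\ge-\alpha_*\psi(u)+(\alpha_0\eps-\Gamma\sqrt{2\tau})H_M'(u)
\ \ge\ -\alpha_+\psi(u)+\tfrac12\alpha_0\eps\,m(M).
\end{align*}
Together with \eqref{super}, this contradicts \eqref{slow}.

Suppose next that $\xi\ge X_M$, so that $u(x_*,t_*)=M$. We claim that $\LO_0u(x_*,t_*)\ge0$. If $\xi>X_M$, this holds because $u(\cdot,t_*)$ has a local minimum at $x_*$. If $\xi=X_M$, then $\nabla u(x_*,t_*)=0$, since $W_M$ is $C^1$ and $W_M'(X_M)=0$. Also $u(x_*+sy,t_*)\ge M$ for small $s>0$ whenever $\nabla\varphi(x_*)\cdot y<0$. The Hessian form of $u$ is thus non-negative on a half-space, hence everywhere, which proves the claim. Now \eqref{super} gives $u_t\ge\alpha_0\psi(M)\ge\alpha_0m(M)$, again contradicting \eqref{slow}.
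\end{proof}

We come to the non-uniqueness theorem, in which $\beta$ is unrestricted. Put
\[
\lambda_f=\liminf_{u\to0^+}\frac{f(u)}u\in[-\infty,\infty]
\]
and consider the following variant of \eqref{osgood}, which is equivalent to it when $\lambda_f>0$:
\begin{equation}\label{osgood2}
\int_0^M\frac{\dee u}{u+f_+(u)}=\infty\qquad\text{for every }M>0.
\end{equation}

\begin{theorem}\label{thm:non}
Let {\rm(H1)--(H4)} hold, together with one of the following:
\begin{itemize}
\item[\rm(A)] \eqref{osgood2} fails, and there is $x_0\in\Om$ with $q(x_0)>0$ and $c(x_0)+\lambda_fq(x_0)>0$;
\item[\rm(B)] \eqref{osgood} fails, $c\ge0$ and $\ell_f^*<R_-$.
\end{itemize}
Then for some $T>0$ problem {\rm(P)} has a bounded generalised solution which is positive in $Q_T$. This solution is classical if $q$ and $f$ are H\"older continuous.
\end{theorem}

\begin{proof}
In each case we first find a metric $g$, a closed $g$-ball $D\subset\Om$ with centre $x_0$ and radius $r$, a number $M_0\in(0,1]$ and a continuous $\tilde f\ge0$ on $[0,M_0]$ such that
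\begin{equation}\label{reduce}
\begin{gathered}
c(x)u+q(x)f(u)\ge\alpha_+(x)\tilde f(u)\quad\text{on }D\times[0,M_0],\\
G_{\tilde f}(M_0)<\infty,\qquad\ell^*_{\tilde f}<r.
\end{gathered}
\end{equation}

In case (A) let $g$ be Euclidean, and choose a real $\lambda<\lambda_f$ with $c(x_0)+\lambda q(x_0)>0$. On a small ball $D$ about $x_0$, both $q$ and $c+\lambda q$ exceed some $\gamma_0>0$. For small $u$ we have $f(u)\ge\lambda u$, and hence on $D$
\[
cu+qf(u)=(c+\lambda q)u+q\,(f(u)-\lambda u)\ge\frac{\gamma_0}{1+|\lambda|}\,(u+f_+(u)).
\]
So we may take $\tilde f(u)=\gamma(u+f_+(u))$ with $\gamma>0$ small. By \eqref{CS} and the bound $\tilde f(u)\ge\gamma u$,
\[
\ell_{\tilde f}(M)\le\int_0^1\min\left\{\frac1{\sqrt{\gamma(1-s^2)}},\frac{G_{\tilde f}(M)^{1/2}}{1-s}\right\}\dee s.
\]
This tends to zero with $M$ by dominated convergence, and \eqref{reduce} follows.

In case (B) let $\tilde f=f$, and choose $x_0\in\Om_+$ and $r,r'$ with $\ell_f^*<r<r'<\dist_q(x_0,\p\Om_+)$. The set $K=\{x\in\Omb:\dist_q(x_0,x)\le r'\}$ is a compact subset of $\Om_+$. Choose a metric with $(r/r')^2qa^{-1}<g\le qa^{-1}$ on $K$. Any curve from $x_0$ to a point outside $K$ begins with an arc in $K$ of $qa^{-1}$-length at least $r'$, and so has $g$-length greater than $r$. Thus $D\subset K$ and $\alpha_+\le q$ on $D$, which gives \eqref{reduce}.

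Now choose $\delta$ and $\eps$ with $\ell^*_{\tilde f}<\sqrt{1-\eps}\,(r-\delta)$, and take $\tau,\kappa$ from Lemma~\ref{lem:climb}. Decrease $M_0$ so that $G_{\tilde f}(M_0)\le\tau$ and $\ell_{\tilde f}\le\sqrt{1-\eps}\,(r-\delta)$ on $(0,M_0]$. Let $u_n$ and $U$ be as in Lemma~\ref{lem:approx}, with $N=1$. By \eqref{un} and \eqref{reduce}, $u_n$ satisfies \eqref{super} in $D$ wherever $u_n\le M_0$, with $\psi=\tilde f+\eta_n$ for some constant $\eta_n>0$.

Let $0<M\le M_0$ and $t>G_{\tilde f}(M)/\kappa$. Apply Lemma~\ref{lem:climb} with $M_2=M$, $t_2=t$, $t_1=t-G_{\tilde f}(M)/\kappa$ and any positive $M_1<\min\{M,\min_Du_n(t_1)\}$. We obtain $u_n(x_0,t)>M$ for all $n$, and hence
\begin{equation}\label{lower}
U(x_0,t)\ge M\qquad\text{whenever }0<M\le M_0\text{ and }G_{\tilde f}(M)<\kappa t.
\end{equation}
In particular $U(x_0,t)>0$ for every $t>0$.

Since $h$ is bounded, $U\le M_0$ on $\Om\times(0,T]$ for small $T$, and there $U$ solves (P). In both cases $qf(U)+\sigma U\ge0$ in $Q_T$ for large $\sigma$. By \eqref{shift} at the point $(x_0,t)$, this function is not almost everywhere zero in $Q_t$ for any $t\in(0,T]$. Positivity of the kernel in \eqref{shift} then gives $U>0$ in $Q_T$. The regularity statement is part of the linear theory recalled above.
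\end{proof}

\begin{remark}
If $f$ is non-decreasing and \eqref{osgood} fails, then $u/f(u)\le G_f(u)\to0$ as $u\to0^+$. Thus $\lambda_f=\infty$ and {\rm(A)} holds for all $c$ and $q$, so Theorem~\ref{thm:non} contains \cite[Theorem 2.5]{LRS}. In case {\rm(B)}, \eqref{lower} says that $U(x_0,t)\ge\mu(\kappa t)$ for small $t$, where $\mu=G_f^{-1}$ is the maximal solution of \eqref{ODE}.
\end{remark}

\section{Uniqueness and the Critical Radius}

We first show that a single level at which the time map is too long traps every solution below it.

\begin{lemma}\label{lem:trap}
Let $c\le0$, $\beta<1$ on $\p\Om$ and $r>R_+$. There is $\tau>0$, independent of $f$, with the following property. If $0<M\le1$, $f\ge0$ on $[0,M]$, $G_f(M)\le\tau$ and $\ell_f(M)>r$, then every bounded generalised solution of {\rm(P)} satisfies $u\le M$.
\end{lemma}

\begin{proof}
Fix $r'\in(R_+,r)$ and take metrics $g_j$ with $qa^{-1}\le g_j\le qa^{-1}+I/j$ on $\Omb$. The functions $\dist_{g_j}(\cdot,\p\Om)$ are equi-Lipschitz on $\Omb$, and at each point their upper limit is at most $R_+$. So one of these metrics, $g$ say, satisfies $\dist_g(\cdot,\p\Om)<r'$ on $\Omb$. Let $E=\{x:\dist_g(x,\Om)\ge\delta\}$ and $\rho=\dist_g(\cdot,E)$. As $\delta\to0$, $\rho$ decreases to $\dist_g(\cdot,\p\Om)$ on $\Omb$, uniformly by Dini's theorem. We may therefore fix $\delta>0$ with
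\[
\delta\le\rho\le r'\qquad\text{on }\Omb.
\]
Take $\Gamma$ from Lemma~\ref{lem:calabi}, put $A=2\Gamma/\alpha_0$, and require that $1+A\sqrt\tau\le\min\{2,(r/r')^2\}$. One further restriction on $\tau$ is made below.

By monotone convergence there is $\eta>0$ such that $\psi=f+\eta$ satisfies $\ell_\psi(M)>r$. Set
\[
z(u)=F_\psi(M)-F_\psi(u),\qquad P(u)=z(u)+A\int_u^M\sqrt{z(s)}\,\dee s.
\]
By \eqref{CS}, $z\le P\le(1+A\sqrt\tau)z$, and so $X:=\int_0^M\dee u/\sqrt{2P}>r'$. Define $\Phi:[0,X)\to[0,M)$ by $\int_0^{\Phi(\xi)}\dee u/\sqrt{2P}=\xi$. Then
\[
\Phi''=-\psi(\Phi)-A\sqrt{z(\Phi)},\qquad\frac{M-\Phi}{\sqrt\tau}\le\Phi'\le2\sqrt{z(\Phi)}.
\]
Hence $M-\Phi(\xi)\le M\e^{-\xi/\sqrt\tau}$. As $\Phi$ is concave, it follows that
\begin{equation}\label{flat}
\Phi(\delta)\ge M(1-\e^{-\delta/\sqrt\tau}),\qquad
\Phi'(\delta)\le\frac{M-\Phi(\delta/2)}{\delta/2}\le\frac{2M}\delta\,\e^{-\delta/(2\sqrt\tau)}.
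\end{equation}

Let $w=\Phi(\rho)$. Take any $N\ge1$ in Lemma~\ref{lem:approx} and any $n>1/(\alpha_0\eta)$. It suffices to show that $u_n<w$ on $\Omb\times[0,\infty)$. If not, there is a first contact point $(x_*,t_*)$, with $t_*>0$.

If $x_*\in\Om$, take $\varphi$ from Lemma~\ref{lem:calabi}. Then $\Phi(\varphi)$ touches $u_n(\cdot,t_*)$ from above at $x_*$, and $\alpha_*=a\nabla\varphi\cdot\nabla\varphi(x_*)\ge\max\{q(x_*),\alpha_0\}$. At the contact point, therefore,
\[
\LO_0u_n\le\alpha_*\Phi''+\Gamma\Phi'\le-\alpha_*\psi(u_n)\le-qf(u_n)-\alpha_0\eta.
\]
By \eqref{un} we get $0\le\p_tu_n\le1/n-\alpha_0\eta<0$, which is absurd.

If $x_*\in\p\Om$, then $\beta(x_*)>0$ because $u_n(x_*,t_*)>0$. The Lipschitz constant of $w$ on $\Omb$ is at most $\Phi'(\delta)$ times that of $\rho$. Since $u_n(\cdot,t_*)\le w$ with equality at $x_*$, we have $\p u_n/\p\nu\ge-C\Phi'(\delta)$ there, with $C$ depending only on $g$ and $a$. Thus
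\[
0=\BC u_n(x_*,t_*)\ge(1-\max\beta)\,\Phi(\delta)-C\Phi'(\delta).
\]
By \eqref{flat} the right-hand side is positive once $\tau$ is small in terms of $\delta$, $C$ and $\max\beta$. This is again a contradiction.
\end{proof}

In the next theorem the essential case is (D). The other cases are comparisons with spatially constant functions, in the spirit of \cite[Theorem 1.4]{FW}. We include their proof since $f$ is not monotone.

\begin{theorem}\label{thm:uni}
Let {\rm(H1)--(H4)} hold. The trivial solution of {\rm(P)} is unique in each of the following cases:
\begin{itemize}
\item[\rm(A)] \eqref{osgood2} holds;
\item[\rm(B)] \eqref{osgood} holds and $c\le0$;
\item[\rm(C)] $c+\lambda q<0$ on $\Omb$ for some real $\lambda>\lambda_f$;
\item[\rm(D)] \eqref{osgood} fails, $c\le0$, $\beta<1$ on $\p\Om$ and $\ell_f^*>R_+$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (D), fix $r\in(R_+,\ell_f^*)$. Since $G_f(M)\to0$ as $M\to0$, Lemma~\ref{lem:trap} applies for arbitrarily small $M$, and uniqueness follows.

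For the other cases fix $T>0$ and $N\ge1$. Suppose that $y\in C^1[0,T]$ satisfies $0<y\le1$ and $\dot y>cy+qf(y)$ on $\Omb\times[0,T]$. We claim that $U\le y$. For large $n$ we have $\dot y>cy+qf(y)+1/n$. If $u_n$ first meets $y$ at $(x_*,t_*)$, then $(\p_t-\LO_0)(y-u_n)>0$ near that point, by \eqref{un}. This excludes interior contact. If $x_*\in\p\Om$, then $\beta(x_*)>0$, and Hopf's boundary lemma \cite{Fri} gives $\p u_n/\p\nu>0$ there, contrary to $\BC u_n=0$. The claim follows.

It remains to find arbitrarily small such $y$. In case (C) take small constants $y$ with $f(y)\le\lambda y$. In cases (A) and (B) put $\tilde f(u)=u+f_+(u)$ and $\tilde f=f_+$ respectively, and solve
\[
\dot y=C(\tilde f(y)+\eta),\qquad y(0)=\eta>0,
\]
with $C=\|c\|_\infty+\|q\|_\infty$. The time needed to reach a given level $M>0$ is $C^{-1}\int_\eta^M\dee u/(\tilde f+\eta)$. This exceeds $T$ when $\eta$ is small.
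\end{proof}

Theorems~\ref{thm:non} and~\ref{thm:uni} together give the threshold announced in the Introduction.

\begin{corollary}\label{cor:radius}
Let {\rm(H1)--(H4)} hold with $c\equiv0$, $q>0$ in $\Om$ and $\beta<1$ on $\p\Om$.
\begin{itemize}
\item[\rm(i)] If \eqref{osgood} holds, the trivial solution of {\rm(P)} is unique.
\item[\rm(ii)] If \eqref{osgood} fails and $R<\ell_f^*$, the trivial solution of {\rm(P)} is unique.
\item[\rm(iii)] If \eqref{osgood} fails and $R>\ell_f^*$, then {\rm(P)} has a positive bounded generalised solution.
\end{itemize}
\end{corollary}

They also give necessary and sufficient conditions on $f$ alone. By \emph{data} we mean a choice of $\Om$, $\LO$, $\BC$ and $q$ satisfying (H1)--(H3).

\begin{corollary}\label{cor:all}
Let $f$ satisfy {\rm(H4)}. The trivial solution of {\rm(P)} is non-unique
\begin{itemize}
\item[\rm(i)] for all data if and only if \eqref{osgood} fails and $f(u)/u\to\infty$ as $u\to0^+$;
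\item[\rm(ii)] for all data with $c\equiv0$ if and only if \eqref{osgood} fails and $\ell_f^*=0$;
\item[\rm(iii)] for some data with $c\equiv0$ and $\beta<1$ if and only if \eqref{osgood} fails and $\ell_f^*<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
In each part the failure of \eqref{osgood} is necessary by Theorem~\ref{thm:uni}(B), so assume it. Then \eqref{osgood2} fails too. If $\lambda_f=\infty$, Theorem~\ref{thm:non}(A) applies to all data. If $\lambda_f<\infty$, Theorem~\ref{thm:uni}(C) applies with $q\equiv1$ and $c$ a large negative constant. This proves (i). Parts (ii) and (iii) follow from Theorems~\ref{thm:non}(B) and~\ref{thm:uni}(D), since always $0<R_-\le R_+<\infty$, while the Dirichlet Laplacian on a ball, with $q\equiv1$, realises any $R\in(0,\infty)$.
\end{proof}

\section{Sharpness of the Criterion}

We now show that every critical length occurs, and that the case $R=\ell_f^*$ cannot be added to either (ii) or (iii) of Corollary~\ref{cor:radius}. Let $\mathcal F$ be the class of functions $f$ which satisfy (H4), are $\frac12$-H\"older continuous, are positive and locally Lipschitz on $(0,\infty)$, and violate \eqref{osgood}.

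\begin{theorem}\label{thm:examples}
\begin{itemize}
\item[\rm(i)] For every $\Lambda\in[0,\infty]$ there is $f\in\mathcal F$ with $\ell_f^*=\Lambda$.
\item[\rm(ii)] Let $\LO=\Delta$, $q\equiv1$ and $\beta<1$, and let $\Om$ have inradius $R$. There are $f_1,f_2\in\mathcal F$ with $\ell^*_{f_1}=\ell^*_{f_2}=R$ such that the trivial solution of {\rm(P)} is unique for $f_1$ and not for $f_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Given numbers $\Lambda_j\in[0,j]$, $j\ge1$, put
\[
\mu_j=4^{-j},\qquad I_j=[\mu_j/2,2\mu_j],\qquad\sigma_j=\frac4{\sqrt{\mu_j}},\qquad\eta_j=\frac{\mu_j}{16}\,\e^{-\Lambda_j\sqrt{\sigma_j}}.
\]
The intervals $I_j$ tile $(0,1/2]$. Define $f(0)=0$, $f(u)=1/\sqrt2$ for $u\ge1/2$, and
\[
f(u)=\min\big\{\sqrt u,\ \sigma_j(|u-\mu_j|+\eta_j)\big\},\qquad u\in I_j.
\]
The first entry is the smaller at the ends of $I_j$, and the second is the smaller when $|u-\mu_j|\le\mu_j/8$. Since $0<f(u)\le\sqrt u$ and $|f'(u)|\le C/\sqrt u$ almost everywhere, $f$ is $\frac12$-H\"older continuous. Also
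\[
G_f(2\mu_j)\le\gamma_j:=2\sqrt{2\mu_j}+\sum_{i\ge j}\frac2{\sigma_i}\,(3+i\sqrt{\sigma_i}),
\]
and $\gamma_j\to0$. Thus $f\in\mathcal F$. We claim that there is a sequence $\omega_j\downarrow0$, independent of $(\Lambda_j)$, such that
\begin{equation}\label{ellest}
\ell_f(\mu_j)>\Lambda_j,\qquad\ell_f(M)\le\Lambda_j+\omega_j\quad\text{for all }M\in I_j.
\end{equation}

For $0\le s\le\mu_j/2$ we have $2(F(\mu_j)-F(\mu_j-s))\le\sigma_j((s+\eta_j)^2-\eta_j^2)$. Hence
\[
\ell_f(\mu_j)\ge\sigma_j^{-1/2}\arcosh\Big(1+\frac{\mu_j}{2\eta_j}\Big)>\Lambda_j.
\]
For the upper bound let $M\in I_j$ and $J=[15M/16,M]$. By \eqref{CS}, the interval $[0,15M/16]$ contributes at most $\sqrt{\gamma_j}\log16$ to $\ell_f(M)$. If $J$ misses $\{|u-\mu_j|\le\mu_j/32\}$, then $f\ge\sqrt M/13$ on $J$, and $J$ contributes at most $2M^{1/4}$. Otherwise $J\subset\{|u-\mu_j|\le\mu_j/8\}$, and we split $J$ at $\mu_j$. For $u\in J$ with $u\ge\mu_j$,
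\[
2(F(M)-F(u))=\sigma_j\big((M-\mu_j+\eta_j)^2-(u-\mu_j+\eta_j)^2\big),
\]
so this part contributes at most $\pi/(2\sqrt{\sigma_j})$. For $u=\min\{M,\mu_j\}-s\in J$ with $s\ge0$ we have $2(F(M)-F(u))\ge\sigma_j((s+\eta_j)^2-\eta_j^2)$, so this part contributes at most
\[
\sigma_j^{-1/2}\arcosh(1+\mu_j/\eta_j)\le\Lambda_j+\sigma_j^{-1/2}\log34.
\]
This proves \eqref{ellest}. Consequently $\ell_f^*=\limsup_j\Lambda_j$, which gives (i).

To obtain $f_1$, let $\tau_i'$ be the constant of Lemma~\ref{lem:trap} for $r=R+1/i$. Choose integers $R+1\le j_1<j_2<\cdots$ with $\gamma_{j_i}\le\tau_i'$. Set $\Lambda_{j_i}=R+1/i$, and $\Lambda_j=0$ for all other $j$. Then $\ell_f^*=R$, and by \eqref{ellest} and Lemma~\ref{lem:trap} every solution is at most $\mu_{j_i}$ for every $i$.

To obtain $f_2$, let $x_0$ be the centre of a largest ball in $\Om$ and let $g$ be Euclidean. Take $0<r_i\uparrow R$ with $r_i<R$, $\delta_i\downarrow0$ with $\delta_i<r_i$, and $\eps_i\downarrow0$ with $\eps_i\le1/2$. Then $s_i:=\sqrt{1-\eps_i}\,(r_i-\delta_i)\to R$. Let $D_i$, $\tau_i$ and $\kappa_i$ be the corresponding balls and constants in Lemma~\ref{lem:climb}. Choose integers $R\le j_1<j_2<\cdots$ so large that, with $\bar M_i=2\mu_{j_i}$,
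\[
\gamma_{j_i}\le\min\{\tau_i,2^{-i}\kappa_i\},\qquad\omega_{j_i}\le\frac{s_i}i,\qquad
\bar M_i\le\frac1i\min_{D_i}\int_0^1S(t)1\,\dee t.
\]
Set $\Lambda_j=(1-1/i)s_i$ for $j_i\le j<j_{i+1}$, and $\Lambda_j=0$ for $j<j_1$. Then $\ell_f^*=R$, and $\ell_f\le s_i$ on $[\bar M_{i+1},\bar M_i]$ by \eqref{ellest}.

Since $f$ is constant on $[1/2,\infty)$, the function $U$ of Lemma~\ref{lem:approx} solves (P) for all time. Fix $n$ and let $V^i_M$ denote the functions $V_M$ of Lemma~\ref{lem:climb} formed from $\psi=f+1/(n+1)$, $r_i$ and $\eps_i$. That lemma gives the implication
\[
u_n(1+2^{-i})>V^i_{\bar M_{i+1}}\ \text{ on }D_i\quad\Longrightarrow\quad u_n(1+2^{1-i})>V^i_{\bar M_i}\ \text{ on }D_i.
\]
The hypothesis holds when $i>n+1$, because $u_n(t)\ge(n+1)^{-1}\int_0^1S(s)1\,\dee s>\bar M_i$ on $D_i$ for $t\ge1$. For $i\ge2$ we have $V^i_M\ge V^{i-1}_M$ on $D_{i-1}$, since $r_i\ge r_{i-1}$ and $\eps_i\le\eps_{i-1}$. So the conclusion for $i$ implies the hypothesis for $i-1$. Descending to $i=1$ gives $u_n(x_0,2)>\bar M_1$ for every $n$. Hence $U(x_0,2)\ge\bar M_1$, and by \eqref{duhamel} $U$ is non-trivial.
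\end{proof}

\section{Concluding Remarks}

For a continuous nonlinearity, uniqueness of the trivial solution is governed by a time, the Osgood integral, and a length, $\ell_f^*$. The length is invisible for monotone $f$ because it is then zero. At the other extreme, Theorem~\ref{thm:examples} provides a positive H\"older function with $\ell_f^*=\infty$. For this $f$ the ODE has non-trivial solutions, yet the Dirichlet problem for $u_t=\Delta u+f(u)$ has none on any smooth bounded domain.

If $c$ is a constant multiple of $q$ then the term $cu$ can be absorbed into $f$, and Corollary~\ref{cor:radius} still applies. For general $c$, with $q>0$ on $\Omb$ and $\lambda_f$ finite, Theorems~\ref{thm:non}(A) and~\ref{thm:uni}(A),(C) decide the question unless $\max_{\Omb}(c+\lambda_fq)=0$. We have not settled that borderline case in general. Nor have we located the exact threshold when interior zeros of $q$ make $R_-<R_+$, or when $\beta=1$ on part of the boundary. In the latter case we expect the relevant radius to be measured from the set $\{\beta<1\}$.

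Finally, Lemma~\ref{lem:climb} does not require $\psi$ to vanish at zero. It would be natural to apply the same barriers near $u=\infty$, in order to determine the domains on which the boundary condition prevents blow-up as in \cite{BF,FNV}.

\end{document}
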